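\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Qbar}{{\overline{\Q}}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Brauer-Siegel and digits]{Base $p$ digits and the Brauer-Siegel ratio\\
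for Jacobians over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Hindry-Pacheco and Griffon, Ulmer showed that the
Brauer-Siegel ratio tends to 1 in certain families of Jacobians of every
dimension over $\F_q(t)$. We give a short proof with no crystalline
cohomology and no exact calculation of heights or $L$-functions. In place
of an equidistribution theorem it uses the variance of a sum of base $p$
digits. For one superelliptic family we find that Ulmer's argument needs
an unstated condition on $p$. Our proof needs the same condition, and
without it we obtain only partial results.
\end{abstract}

\maketitle

\section{Introduction}
For number fields of bounded degree, the logarithm of the class number
times the regulator is asymptotic to that of the square root of the
absolute discriminant. This is the Brauer-Siegel theorem \cite{Bra50}.
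Hindry \cite{Hin07} proposed a version for an abelian variety $A$ over a
global field, in which these invariants are replaced by the order of the
Tate-Shafarevich group, the N\'eron-Tate regulator, and the exponential
differential height. The question is whether
$$\BS(A):=\frac{\log\left(|\sha(A)|\Reg(A)\right)}{\log H(A)}$$
tends to 1 along a given family.

Over $K=\F_q(t)$, of characteristic $p$, the first examples were the
families of elliptic curves of Hindry and Pacheco \cite{HP16} and of
Griffon \cite{Gri18b,Gri18c}. These authors write the $L$-function
explicitly in terms of Jacobi sums. They bound the denominator of its
special value by Stickelberger's theorem and an equidistribution theorem
for cosets in $(\Z/d\Z)^\times$ \cite[Thm.~4.1]{Gri18a}.

Ulmer \cite{Ulm19} reached Jacobians of all dimensions. He computes a
``dimension of $\sha$'' by counting homomorphisms between truncated
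Dieudonn\'e modules of Fermat curves, estimates the answer by
equidistribution, and matches it with a separate calculation of the height.

Our aim is a simpler proof of his limit formulas, in the following form.

\begin{thm}\label{thm:main}
Let $J_d$ be the Jacobian of the smooth projective curve over $K$ attached
to one of the following equations:
\begin{enumerate}
\item $y^2+xy=x^3-t^d$;
\item $y^2=x^{2g+2}+x^{2g+1}+t^d$, where $g\ge1$ and $p\nmid(2g+2)(2g+1)$;
\item $y^r=x^{r-1}(x+1)(x+t^d)$, where $r\ge2$ divides $p^\nu+1$ for some
$\nu\ge1$;
\item $(t^d+1)y^2=f_0(x)$, where $p$ is odd and $y^2=f_0(x)$ is a
supersingular elliptic curve over $\F_q$.
\end{enumerate}
Let $d$ range over all positive integers in cases \textup{(1)--(3)}, and
over those prime to $p$ in case \textup{(4)}. Then $\sha(J_d)$ is finite and
$$\lim_{d\to\infty}\BS(J_d)=1.$$
Moreover, $\BS(J_d)\ge1-O(1/\sqrt{\log d})$.
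\end{thm}

Cases (1), (2), and (4) contain Theorems 10.2, 10.5, and 12.2 of
\cite{Ulm19} in full. Case (3) with $r=2$ contains Theorem 11.2, on the
Legendre curve in every odd characteristic.

Theorem 11.5 of \cite{Ulm19} asserts the limit in case (3) for all $r$ and
$d$ prime to $p$. \emph{We do not prove that assertion when $r$ divides no
$p^\nu+1$.} For exactly those $r$, the proof in \cite{Ulm19} rests on an
asymptotic formula which is false, as we explain in Section~\ref{s:other}.
There we show, for all $r$ prime to $p$, that the upper limit is 1 and the
lower limit exceeds $1/2$.

As in all the earlier work, the lower bound on $\BS$ comes from the power
of $p$ in the denominator of a special value. Two observations shorten the
argument:
\begin{enumerate}
\item Each family is dominated by a product of curves, and the denominator
is controlled by the distance of each factor, separately, from being
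supersingular. So we need not know which eigenspaces pair with which, nor
compute the height.
\item The slope of a Gauss sum is the normalized average base $p$ digit of
a fraction $i/d$. Distinct fractions differ within their first
$\lceil\log_pd\rceil$ digits, so a variance bound forces most slopes to be
near $1/2$.
\end{enumerate}
The first point builds on constructions of Shioda-Katsura \cite{SK79} and
Berger \cite{Ber08}. The second is the law of large numbers for digits,
familiar from Borel's theorem on normal numbers. The proof of
Theorem~\ref{thm:main} uses no result of \cite{Ulm19} or of Griffon. It
also uses none from \cite{HP16}, to which there is an erratum \cite{HP22};
in particular we prove the upper bound on $\BS$ directly.

Section~\ref{s:prelims} fixes notation and bounds the minor terms in the
Birch and Swinnerton-Dyer formula. Section~\ref{s:slopes} reduces the
theorem to an estimate on slopes. The two observations above occupy
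Sections~\ref{s:DPC} and~\ref{s:digits}, and Section~\ref{s:calc} applies
them to the four families. Section~\ref{s:other} is not needed for
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{s:prelims}
\subsection{Notation and definitions}
Let $k=\F_q$. Let $X$ be a smooth, projective, geometrically irreducible
curve of genus $g\ge1$ over $K=k(t)$ with a rational point, and let $J$ be
its Jacobian. Write $X_d$ and $J_d$ for their pull-backs under
$t\mapsto t^d$. Let $\XX_d\to\P^1$ be a regular projective model of $X_d$,
and put $\XX=\XX_1$. In estimates we take $d\ge2$, and implied constants
may depend on anything except $d$.

For an abelian variety $A$ over $K$, let $\omega_A$ be the line bundle on
$\P^1$ of invariant differentials of top degree on the N\'eron model, and
set $H(A)=q^{\deg\omega_A}$. Let $c_w$ be the number of rational points of
the component group at a place $w$, and set $\tau(A)=\prod_wc_w$.

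Cohomology is $\ell$-adic cohomology over $\kbar$, with algebraically closed
coefficients. Fix $\Qbar\subset\mathbb{C}$ and a $p$-adic valuation $\ord$
on $\Qbar$ with $\ord(q)=1$. The \emph{slope} of an eigenvalue $\alpha$ of
the $q^n$-power Frobenius is $\ord(\alpha)/n$. Slopes do not change when $k$
is extended.

We use two standard facts; see \cite{Ulm14} for an exposition.

\begin{itemize}
\item[(A)] (Grothendieck, Deligne; see also \cite[\S4]{Tat66}.) We have
$$L(J_d,T)=\frac{P_d(T)}{Q_d(T)Q_d(qT)}\qquad\text{with }P_d,Q_d\in1+T\Z[T].$$
The inverse roots of $P_d$ have absolute value $q$, and $\deg P_d$ is at
most the degree of the conductor of $J_d$. Those of $Q_d$ have absolute
value $q^{1/2}$, and $\deg Q_d\le2g$. The eigenvalues of Frobenius on
$H^2(\XX_d)$ are the inverse roots of $P_d$ together with some numbers
$\zeta q$, where $\zeta$ is a root of unity.
\item[(B)] (\cite{Tat66}, \cite[\S5]{Tat94}, \cite{KT03}.) If over $\kbar$
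there is a dominant rational map from a product of two curves to $\XX_d$,
then $\sha(J_d)$ is finite and
$$L^*(J_d)=\frac{|\sha(J_d)|\Reg(J_d)}{H(J_d)}\cdot
\frac{q^g\,\tau(J_d)}{|J_d(K)_{tor}|^2}.$$
Here $L^*(J_d)$ is the leading coefficient of $L(J_d,T)$ in powers of
$1-qT$, and $\Reg$ is formed from the N\'eron-Tate pairing divided by $\log q$.
\end{itemize}

Since $t\mapsto t^p$ is purely inseparable, $P_{pd}=P_d$. A tame pull-back
of degree $d$ multiplies the degree of the conductor by at most $d$. Hence
$\deg P_d\ll d$ for all $d$.

\subsection{Bounds on Tamagawa numbers, torsion, and heights}
Crude bounds will suffice, and they need no hypothesis on $p$. We begin
with a local statement. The count of generators in its proof follows Artin
and Winters \cite{AW71}.

\begin{lemma}\label{lemma:local}
Let $F$ be the completion of $\kbar(t)$ at a point of $\P^1$. There is a
constant $C$ such that, for every finite extension $F'/F$, the component
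group $\Phi(F')$ of the N\'eron model of $J$ over $F'$ has order at most
$C[F':F]^g$.
\end{lemma}

\begin{proof}
We first show that $\Phi(F')$ can be generated by $14g$ elements. For $g=1$
it is cyclic or of order 4. For $g\ge2$, let $\sum m_i\Gamma_i$ be the
special fiber of the minimal regular model of $X$ over $F'$. Then $\Phi(F')$
is a subquotient of the cokernel of the intersection matrix
\cite[9.6/1]{BLR90}. The canonical degrees $k_i$ of the $\Gamma_i$ satisfy
$k_i\ge0$ and $\sum m_ik_i=2g-2$. So at most $2g-2$ components have $k_i>0$,
and by adjunction each of these meets at most
$-m_i\Gamma_i^2\le m_i(k_i+2)\le3m_ik_i$ others. The remaining components are
$(-2)$-curves. As the fiber is connected, they form at most $6g-6$
connected configurations. Each is negative definite, hence of type $A$, $D$,
or $E$, so its intersection matrix has a cokernel with two generators. In
all, $(2g-2)+2(6g-6)$ generators suffice.

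Now fix a finite separable extension $M/F$ over which $J$ is semi-stable,
and put $M'=MF'$. By McCallum's theorem \cite[Thm.~1]{ELL96}, the kernel of
$\Phi(F')\to\Phi(M')$ is killed by $[M':F']$, so its order is at most
$[M:F]^{14g}$. In the semi-stable case the component group is the cokernel
of the monodromy pairing. This pairing has rank at most $g$, and base change
multiplies it by the ramification index \cite[IX, \S\S10--11]{SGA7}. Thus
$|\Phi(M')|\le[F':F]^g|\Phi(M)|$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:minor}
As $d$ ranges over the integers $\ge2$:
\begin{enumerate}
\item $\log\tau(J_d)\ll d/\log d$;
\item $|J_d(K)_{tor}|\ll d^g$;
\item if $J$ is not isotrivial, then $\log H(J_d)\gg d$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite, non-empty, Galois-stable set $Z\subset\P^1(\kbar)$ outside
which $J$ has good reduction with the same $p$-rank as $J$ itself. Let $Z_d$
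be the set of places in its preimage under $t\mapsto t^d$. Their
ramification indices satisfy $\sum_{w\in Z_d}e_w\deg w=d|Z|$.

(1) By the lemma, $\log\tau(J_d)\ll\sum_{w\in Z_d}\log(2e_w)$. There are
$O(\sqrt d)$ places of degree at most $\frac12\log_qd$, and each contributes
$O(\log d)$. The other places contribute at most $\sum e_w\le2d|Z|/\log_qd$.

(2) Let $n$ be least with $q^n\ge d|Z|$. Some point of $\P^1(\F_{q^n})$ lies
on a place $w\notin Z_d$. For each prime $\ell$, including $p$, the finite
flat group scheme $J_d[\ell]$ over the completed local ring at $w$ has
equally many geometric points in its two fibers. Its identity component
therefore has no non-zero section. So reduction at $w$ is injective on
torsion, and $|J_d(K)_{tor}|\le(q^{n/2}+1)^{2g}\ll d^g$.

(3) The stable height of $A/K$ is $h_{st}(A)=\deg\omega_{A_M}/[M:K]$, where
$M$ is any finite extension of $K$ over which $A$ is semi-stable. It is
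independent of $M$, so $h_{st}(J_d)=d\,h_{st}(J)$. The N\'eron mapping
property gives $\deg\omega_A\ge h_{st}(A)$. Finally, $h_{st}(A)>0$ when $A$
is not isotrivial (\cite[Ch.~XI]{MB85}, \cite[V.2]{FC90}).
\end{proof}

\section{Bounds on the Brauer-Siegel ratio via slopes}\label{s:slopes}
Define
$$\delta(J_d):=\sum_\alpha\max\{0,1-\ord(\alpha)\},$$
where $\alpha$ runs over the inverse roots of $P_d$. The lower bound below
is the denominator estimate of Hindry-Pacheco and Griffon; compare
\cite[Prop.~4.4]{Ulm19}. The upper bound is a soft version of the usual
explicit formula argument, as in \cite{Bru92}.

\begin{prop}\label{prop:BS}
Let $d$ run through an infinite set on which the hypothesis of
\textup{(B)} holds and $\log H(J_d)\gg d$. Then
$$\BS(J_d)\ge1-\frac{\delta(J_d)}{\deg\omega_{J_d}}
-O\Big(\frac1{\log d}\Big)
\qquad\text{and}\qquad\limsup_{d\to\infty}\BS(J_d)\le1.$$
\end{prop}

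\begin{proof}
Put $P_d^*=\prod_{\alpha\ne q}(1-\alpha/q)$. By (A),
$\log L^*(J_d)=\log|P^*_d|+O(1)$. So (B) and Proposition~\ref{prop:minor} give
\begin{equation}\label{eq:BS}
\BS(J_d)=1+\frac{\log|P_d^*|}{\log H(J_d)}+O\Big(\frac1{\log d}\Big).
\end{equation}
The number $P_d^*$ is a non-zero element of $\Z[1/p]$ with
$\ord(P_d^*)\ge-\delta(J_d)$. Hence $|P_d^*|\ge q^{-\delta(J_d)}$, which
proves the lower bound.

In the Euler product of $L(J_d,T)$, each point of $\P^1(\F_{q^m})$
contributes a trace of size at most $2gq^{m/2}$. So for fixed $m\ne0$, the
sum $\sum_\alpha(\alpha/q)^m$ is bounded independently of $d$. On the unit
circle let $\phi(z)=\log|1-z|$ for $z\ne1$, and let $\phi(1)=0$. This
function is upper semi-continuous with mean zero. Given $\epsilon>0$, it is
therefore majorized by a continuous function, and then by a trigonometric
polynomial, of mean at most $\epsilon$. Thus
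$$\log|P_d^*|=\sum_\alpha\phi(\alpha/q)\le\epsilon\deg P_d+O_\epsilon(1).$$
Since $\deg P_d\ll d$, the upper bound follows from \eqref{eq:BS}.
\end{proof}

\section{Bounding $\delta$ for a class of Jacobians}\label{s:DPC}
Let $\CC$ and $\DD$ be smooth, projective, geometrically irreducible curves
over $k$, with non-zero rational functions $f$ and $h$ respectively. For $d$
prime to $p$, let $\CC_d$ and $\DD_d$ be the smooth projective covers given
by $z^d=f$ and $w^d=h$. They may be disconnected. We measure the distance of
a curve $Y$ from being supersingular by
$$\Delta(Y):=\sum_\lambda\left|\lambda-\tfrac12\right|,$$
where $\lambda$ runs over the slopes of $H^1(Y)$, with multiplicity.

\begin{prop}\label{prop:DPC}
Suppose there is a dominant rational map $\CC\times\DD\dashrightarrow\XX$
under which $t$ pulls back to $fh$. Then the hypothesis of \textup{(B)}
holds for every $d$, and for $d$ prime to $p$,
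$$\delta(J_d)\ll\Delta(\CC_d)+\Delta(\DD_d).$$
\end{prop}

\begin{proof}
The field $\kbar(\XX_d)=\kbar(\XX)(t^{1/d})$ embeds in
$\kbar(\CC\times\DD)(f^{1/d},h^{1/d})$, which is the function field of a
product of two curves. This proves the first claim.

Let $p\nmid d$, and extend $k$ so that it contains $\mu_d$. Setting $t=zw$
lifts the given map to a rational map
$\CC_d\times\DD_d\dashrightarrow\XX_d$. The lift is dominant on every
component, and it is invariant under the action
$(z,w)\mapsto(\zeta z,\zeta^{-1}w)$ of $\mu_d$.

For a vector space $N$ with Frobenius, let $N'$ be the sum of the
generalized eigenspaces whose eigenvalues have absolute value $q$ and slope
$\ne1$. If $U$ is a dense open subset of a smooth projective surface $\YY$,
with complement $B$, there is an exact sequence
$$H^1(B)\to H^2_c(U)\to H^2(\YY)\to H^2(B).$$
Eigenvalues on $H^1(B)$ have absolute value at most $q^{1/2}$, and those on
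$H^2(B)$ have slope 1. Hence $H^2_c(U)'=H^2(\YY)'$.

Choose a dense open $V\subset\XX_d$ so small that its preimage
$W\subset\CC_d\times\DD_d$ is finite and flat over it. The trace map shows
that $H^2_c(V)\to H^2_c(W)^{\mu_d}$ is injective. By the last paragraph and
the K\"unneth formula, we obtain an injection
$$H^2(\XX_d)'\hookrightarrow
\bigoplus_\chi H^1(\CC_d)_\chi\otimes H^1(\DD_d)_\chi,$$
where $\chi$ runs over the characters of $\mu_d$ and the subscripts denote
eigenspaces.

By the Euler characteristic formula for a tame sheaf of rank one,
$\dim H^1(\CC_d)_\chi$ is at most twice the genus of $\CC$ plus the number
of zeros and poles of $f$. The same holds for $\DD_d$. So there is a bound
$b$, independent of $d$ and $\chi$, for all these dimensions. Each slope on
the right hand side is a sum $\lambda+\lambda'$ of a slope of $\CC_d$ and a
slope of $\DD_d$, and each $\lambda$ or $\lambda'$ is used at most $b$
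times. Since $|\lambda+\lambda'-1|\le|\lambda-\frac12|+|\lambda'-\frac12|$,
fact (A) gives $\delta(J_d)\le b\,(\Delta(\CC_d)+\Delta(\DD_d))$.
\end{proof}

\section{Digits and the cohomology of Fermat quotients}\label{s:digits}
Let $\Lambda\subset\Q/\Z$ be the subgroup of elements of order prime to $p$.
The representative in $[0,1)$ of $\xi\in\Lambda$ has a purely periodic base
$p$ expansion $\sum_{i\ge1}a_ip^{-i}$. Set
$$\sigma_N(\xi)=\frac1N\sum_{i=1}^N\Big(\frac{a_i}{p-1}-\frac12\Big)
\qquad\text{and}\qquad\sigma(\xi)=\lim_{N\to\infty}\sigma_N(\xi).$$
Multiplication by $p$ shifts the digits, so $\sigma(p\xi)=\sigma(\xi)$. For
$\xi\ne0$ the digits of $-\xi$ are $p-1-a_i$, so $\sigma(-\xi)=-\sigma(\xi)$.

The next lemma replaces the equidistribution theorems of the earlier proofs.

\begin{lemma}\label{lemma:digits}
Let $m>1$ be prime to $p$, and let $R$ be a coset of $\frac1m\Z/\Z$ in
$\Lambda$. Then
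$$\sum_{\xi\in R}|\sigma(\xi)|\le\frac m2\sqrt{\frac{p}{\log_pm}}.$$
\end{lemma}

\begin{proof}
Let $N=\lceil\log_pm\rceil$, so that $m\le p^N<pm$. For a uniformly random
string of $N$ digits, $\sigma_N$ is the average of $N$ independent variables
of mean 0 and absolute value at most $\frac12$. So the sum of $\sigma_N^2$
over all strings is at most $p^N/4N$. The points of $R$ are at least
$p^{-N}$ apart, so they begin with distinct strings. By Cauchy-Schwarz,
$$\sum_{\xi\in R}|\sigma_N(\xi)|\le\sqrt{\frac{mp^N}{4N}}
\le\frac m2\sqrt{\frac pN}.$$
The same bound holds for each coset $p^iR$. If $n$ is a common period of the
points of $R$, then $\sigma(\xi)=\frac1n\sum_{i=0}^{n-1}\sigma_N(p^i\xi)$.
Averaging over $i$ completes the proof.
\end{proof}

We recall the link with character sums \cite[Ch.~1]{Lan90}. Let $q'$ be a
power of $q$, and let $\theta$ be the Teichm\"uller character of $\F_{q'}$
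attached to $\ord$. For $\xi\in\Lambda$ killed by $q'-1$, put
$\chi_\xi=\theta^{-(q'-1)\xi}$. Stickelberger's theorem says that the Gauss
sum $G(\xi)$ of $\chi_\xi$ has valuation $(\frac12+\sigma(\xi))\ord(q')$. Let
$$j(\xi,\eta)=\sum_{u\in\F_{q'}\setminus\{0,1\}}\chi_\xi(u)\chi_\eta(1-u).$$
We call this Jacobi sum \emph{non-degenerate} if $\xi$, $\eta$, and
$\xi+\eta$ are all non-zero. It then equals $G(\xi)G(\eta)/G(\xi+\eta)$, so
its slope is
\begin{equation}\label{eq:slope}
\tfrac12+\sigma(\xi)+\sigma(\eta)-\sigma(\xi+\eta).
\end{equation}

\begin{prop}\label{prop:curves}
Let $\CC=\P^1$ with coordinate $u$, and suppose that either
\begin{enumerate}
\item $f=c\,u^a(1-u)^b$, with $c\in k^\times$ and integers $a,b$ such that
$ab(a+b)\ne0$; or
\item $f=u^r-1$, where $r$ divides $p^\nu+1$ for some $\nu\ge1$.
\end{enumerate}
Then $\Delta(\CC_d)\ll d/\sqrt{\log d}$ for $d$ prime to $p$.
\end{prop}

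\begin{proof}
Take $q'\equiv1$ modulo $d$, and also modulo $r$ in case (2). Let $\xi$ run
over $\frac1d\Z/\Z$ and $\eta$ over $\frac1r\Z/\Z$. The number of solutions
of $z^d=f(u)$ with $u,z\in\F_{q'}^\times$ is
$$\sum_\xi\chi_\xi(c)\,j(a\xi,b\xi)\qquad\text{or}\qquad
\sum_{\xi,\eta}\chi_\xi(-1)\,j(\xi,\eta)$$
in the two cases respectively. As in \cite{Wei49}, the Hasse-Davenport
relation then shows that the eigenvalues of the $q'$-power Frobenius on
$H^1(\CC_d)$ are the negatives of the non-degenerate terms of these sums.

In case (1), formula \eqref{eq:slope} gives
$$\Delta(\CC_d)\le\sum_\xi
\big(|\sigma(a\xi)|+|\sigma(b\xi)|+|\sigma((a+b)\xi)|\big).$$
Multiplication by a fixed integer $e\ne0$ maps $\frac1d\Z/\Z$ onto a subgroup
of order at least $d/|e|$, with fibers of size at most $|e|$. So
Lemma~\ref{lemma:digits} gives the result.

In case (2), for $\eta\ne0$ we have
$\sigma(\eta)=\sigma(p^\nu\eta)=\sigma(-\eta)=-\sigma(\eta)$, so
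$\sigma(\eta)=0$. Hence
$$\Delta(\CC_d)\le\sum_{\eta\ne0}\sum_\xi
\big(|\sigma(\xi)|+|\sigma(\xi+\eta)|\big),$$
and Lemma~\ref{lemma:digits} applies again.
\end{proof}

\section{Calculations for the four families}\label{s:calc}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each family we check two things below. The first is that
$\log H(J_d)\gg d$. The second is that the curve with $d=1$ admits a
substitution $t=fh$ as in Proposition~\ref{prop:DPC}, with $\Delta(\CC_d)$
and $\Delta(\DD_d)$ both $O(d/\sqrt{\log d})$.

Granting these, $\sha(J_d)$ is finite, and $\delta(J_d)\ll d/\sqrt{\log d}$
for $d$ prime to $p$. The same bound holds for all $d$ because $P_{pd}=P_d$.
Proposition~\ref{prop:BS} then gives the theorem.

In the first three families we obtain the height bound by exhibiting a nodal
fiber with a non-separating node. At such a fiber $J$ has semi-stable
reduction with a non-trivial toric part \cite[9.2/8, 9.4/1]{BLR90}. So $J$
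is not isotrivial, and Proposition~\ref{prop:minor}(3) applies. In these
families $\CC$ and $\DD$ are lines with coordinates $u$ and $v$.

\smallskip
(1) Put $x=uv(v-1)$ and $y=-vx$. This substitution is birational, and it
turns $y^2+xy=x^3-t$ into
$$t=u^2(u-1)\cdot v^3(v-1)^3.$$
Proposition~\ref{prop:curves}(1) applies to both factors. The fiber at $t=0$
is a nodal cubic.

\smallskip
(2) Here $p$ is odd. Put $x=u/(4v(v-1))$ and $y=(2v-1)x^{g+1}$. This
substitution is birational, and $y^2-x^{2g+2}=ux^{2g+1}$. The equation becomes
$$t=u^{2g+1}(u-1)\cdot\big(4v(v-1)\big)^{-(2g+1)}.$$
Again Proposition~\ref{prop:curves}(1) applies to both factors. The
polynomial $x^{2g+2}+x^{2g+1}$ has exactly one non-zero critical point,
namely $-(2g+1)/(2g+2)$. It is simple and its critical value is non-zero.
The corresponding fiber is irreducible with a single node.

\smallskip
(3) Following \cite[Ch.~3]{BHP20}, put
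$$x=u^r-1,\qquad y=uvx,\qquad t=(u^r-1)\cdot(v^r-1).$$
Then $x+1=u^r$ and $x+t=xv^r$, so this defines a dominant map to $\XX$.
Proposition~\ref{prop:curves}(2) applies to both factors.

The curve $X$ has genus $r-1$ by the Riemann-Hurwitz formula. Replacing $y$
by $xy$ gives the equation $(x+1)(x+t)=xy^r$. It defines a curve of bidegree
$(2,r)$ and arithmetic genus $r-1$ in $\P^1\times\P^1$, which is therefore
the smooth model of $X$. Its fiber at $t=0$ consists of the smooth curves
$x=0$ and $x=y^r-1$, crossing transversally at $r\ge2$ points.

\smallskip
(4) Take $\CC=\P^1$ and $f=u^2-1$. Let $\DD$ be the supersingular curve
$y_0^2=f_0(x_0)$, and take $h=1$. The required map is
$$x=x_0,\qquad y=y_0/u,\qquad t=u^2-1.$$
Proposition~\ref{prop:curves}(2) applies to $\CC_d$. Over $\kbar$ the curve
$\DD_d$ is a disjoint union of copies of $\DD$, so $\Delta(\DD_d)=0$. For
$p\nmid d$, the elliptic curve $J_d$ has bad reduction at the $d$ roots of
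$t^d+1$. Its minimal discriminant has degree $12\deg\omega_{J_d}$, so
$\deg\omega_{J_d}\ge d/12$.
\end{proof}

\begin{rem}
Other families need only a new substitution. For the Hessian curve
$y^2+xy-ty=x^3$ of \cite{Gri18c}, take $x=u^2v(v-1)$ and $y=-uvx$, which
gives $t=u^2(1-u)\cdot v(v-1)$. For $y^2+xy+ty=x^3+tx^2$, take
$x=v(1-u)/u^2$ and $y=ux^2$, which gives $t=u^{-2}(1-u)\cdot v(v-1)$. Both
curves have a nodal cubic as fiber at $t=0$. So the conclusions of
Theorem~\ref{thm:main} hold for them in every characteristic.
\end{rem}

\section{The superelliptic family for general $r$}\label{s:other}
In this section $r\ge2$ and $d$ are prime to $p$, and $J_d$ is the Jacobian
of $y^r=x^{r-1}(x+1)(x+t^d)$. The substitution and the nodal fiber in
Section~\ref{s:calc} do not require $r\mid p^\nu+1$. So $\sha(J_d)$ is
finite, and Proposition~\ref{prop:BS} and \eqref{eq:BS} apply. Put
$$\kappa=\sum_{0<i<r}|\sigma(i/r)|.$$
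We saw that $\kappa=0$ if $r$ divides some $p^\nu+1$. Conversely, if
$\kappa=0$, then the Fermat curve of degree $r$ is supersingular by
\eqref{eq:slope}, and this forces $r$ to divide some $p^\nu+1$ \cite{SK79}.

\begin{prop}\label{prop:other}\mbox{}
\begin{enumerate}
\item $\delta(J_d)=\kappa d+O(d/\sqrt{\log d})$.
\item $\liminf_d\BS(J_d)\ge1-2\kappa/(r-1)>1/2$.
\item $\BS(J_d)\to1$ as $d\to\infty$ through integers whose prime factors
lie in a fixed finite set. In particular, $\limsup_d\BS(J_d)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Here we use the exact formula of \cite[\S5.3]{BHP20}:
$$L(J_d,T)=\prod_o\big(1-j_o^2T^{|o|}\big).$$
The product is over the orbits of multiplication by $q$ on the pairs
$(\xi,\eta)\in\frac1d\Z/\Z\times\frac1r\Z/\Z$ with $\xi,\eta,\xi+\eta\ne0$,
and $j_o$ is the sum $j(\xi,\eta)$ over $\F_{q^{|o|}}$ for any
$(\xi,\eta)\in o$.

(1) The slopes are the numbers
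$1+2\sigma(\eta)+2\sigma(\xi)-2\sigma(\xi+\eta)$. By
Lemma~\ref{lemma:digits}, dropping the last two terms changes $\delta(J_d)$
by $O(d/\sqrt{\log d})$. Since $\sigma(-\eta)=-\sigma(\eta)$, we have
$\sum_{\eta\ne0}\max\{0,-2\sigma(\eta)\}=\kappa$, and (1) follows.

(2) If $r\mid d$, then $\deg\omega_{J_d}=(r-1)d/2$
\cite[proof of Prop.~7.5]{BHP20}. For any $d$, the N\'eron mapping property
therefore gives $\deg\omega_{J_d}\ge\frac1r\deg\omega_{J_{rd}}=(r-1)d/2$.
The first inequality now follows from (1) and Proposition~\ref{prop:BS}.
For the second, $\frac12+\sigma(\eta)$ is the average of the fractional parts
of the $p^n\eta$. Hence $\kappa\le\sum_{0<i<r}|\frac ir-\frac12|<(r-1)/4$.

(3) Let $S$ be a finite set of primes, not containing $p$, which contains
the prime factors of every $rd$ considered. The closure of the group
generated by $q$ is open in $\prod_{\ell\in S}\Z_\ell^\times$. This has two
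consequences. First, all the $j_o$ lie in one number field $E$, because they
are fixed by the automorphism $\zeta\mapsto\zeta^q$ of $\Q(\mu_{rd})$.
Second, for $n\mid rd$ the at most $rn$ pairs of order $n$ lie in orbits of
size $\gg n$. So there are $O((\log d)^{|S|})$ orbits in all.

The numbers $z_o=j_o^2/q^{|o|}$ have logarithmic height $O(d)$ and lie in the
finitely generated group of $p$-units of $E$. They are thus products of
fixed generators with exponents $O(d)$. Baker's theorem \cite{BW93} gives
$\log|1-z_o|\ge-O(\log d)$ whenever $z_o\ne1$. An orbit with $z_o=1$
contributes a factor $|o|\ge1$ to $P_d^*$. Hence
$\log|P_d^*|\ge-O((\log d)^{|S|+1})$. We conclude by \eqref{eq:BS} and the
upper bound in Proposition~\ref{prop:BS}.
\end{proof}

\begin{rem}
By \cite[Prop.~4.2]{Ulm19}, the dimension of $\sha(J_d)$ is
$\deg\omega_{J_d}-\delta(J_d)+O(1)$. The proof of \cite[Thm.~11.5]{Ulm19}
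claims that this dimension is $(r-1)d/2+o(d)$. Taking $r\mid d$ in
Proposition~\ref{prop:other}(1) shows that the claim fails whenever
$\kappa>0$.

The faulty step is the appeal to \cite[Prop.~9.2]{Ulm19}. The application
needs that statement with each orbit weighted by its size, and the weighted
statement is false in general. For example, let $r=3$ and
$p\equiv1\pmod3$, so that multiplication by $p$ fixes $\eta$. Among the
pairs with $\eta=1/3$, the fractional parts of $\xi$ and $\eta$ have sum less
than 1 with limiting frequency $2/3$, whereas the argument requires $1/2$.

When $\kappa>0$ we still expect $\BS(J_d)\to1$. By \eqref{eq:BS} this is
equivalent to $\log|P_d^*|\ge-o(d)$, and the slopes alone do not give that
bound. We know of no proof.
\end{rem}

\end{document}
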